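\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bsquare}{\overline{\square}}
\newcommand{\uin}{u^{\mathrm{in}}}

\title{Homogenisation of the g-PAM equation by a change of unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

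\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hairer and Singh on the joint homogenisation and
renormalisation of
\[
\partial_t u-\nabla\cdot A(x/\eps,t/\eps^2)\nabla u
=\nabla u\cdot f(x/\eps,t/\eps^2)\nabla u+\sigma(u)\xi ,
\]
where $\xi$ is white noise on the two-dimensional torus. Composition with the flow of $\sigma$ removes
the product $\sigma(u)\xi$ and leaves only noises of regularity just below zero. The new equation is
solved, uniformly in $\eps$, by one contraction in an ordinary H\"older space. Neither regularity
structures nor paracontrolled calculus are used, and all counterterms are read off from a single
covariance matrix. The proof needs only H\"older continuity of $A$ and does not require prepared
initial conditions. We also correct the formula for the homogenised gradient nonlinearity.
\end{abstract}

\tableofcontents

\section{Introduction}

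Regularity structures \cite{Hai14} and paracontrolled distributions \cite{GIP15} give a meaning to
many stochastic PDEs whose nonlinearities are classically ill defined. Both theories rely on Schauder
estimates of order greater than one. When the coefficients of the operator oscillate on a small scale
$\eps$, such estimates are not uniform in $\eps$, and this makes the homogenisation of singular SPDEs
delicate. A basic example is the generalised parabolic Anderson model (g-PAM) on $\T^2\times\R_+$,
\begin{equation}\label{e:formal}
L_\eps u=\nabla u\cdot f^\eps\nabla u+\sigma(u)\xi\;,\qquad
L_\eps=\partial_t-\nabla\cdot A^\eps\nabla\;.
\end{equation}
Here $\xi$ is spatial white noise, $A$ and $f$ are matrix fields that are periodic in space and time,
and $g^\eps(x,t)=g(x/\eps,t/\eps^2)$. The field $A$ need not be symmetric and $f$ is merely bounded
and measurable.

Hairer and Singh \cite[Thm~3.2]{HS25} regularise $\xi$ at scale $\delta$ and find counterterms for
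which the solutions converge to one and the same limit, however $(\eps,\delta)$ tends to $0$. Up to
bounded constants, these counterterms are explicit. Their proof builds a regularity structure
containing the correctors and an abstract multiplication by $\eps$, extends the Schauder theory of
\cite{Hai14} to it, and establishes H\"older estimates of order greater than one, in both variables,
for the two-scale expansion of the heat kernel. The purpose of this article is to prove their
theorem, stated as Theorem~\ref{t:main} below, without any of these steps.

\subsection*{Homogenisation by means of a flow}

The argument has three parts.
\begin{enumerate}
\item Let $\Phi$ be the flow of the vector field $\sigma$, and let $X$ solve $L_\eps X=\xi$ up to a
bounded error. If $u=\Phi(X,v)$, the chain rule cancels $\sigma(u)\xi$ exactly, whatever the
coefficients of $L_\eps$ are. The equation for $v$ is driven by $\nabla X$ and the renormalised square
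of $\nabla X$, multiplied by bounded periodic functions. These noises lie in $C^{-\kappa}$ for
\emph{every} $\kappa>0$. Hence any positive H\"older regularity, however small, is enough to multiply
with them.

\item The gradient $\nabla v$ has no such regularity uniformly in $\eps$. We therefore write it, up to
a weight in time, as $M^\eps p+q$, where $M$ is the corrector matrix. We solve for $(v,p,q)$ and move
$M^\eps$ into the noises. Since the exponents may be as small as we like, the required linear estimate
follows by interpolating the known pointwise bounds on the heat kernel with classical Schauder
estimates that lose a large power of $\eps$.

\item The heat kernel regularisation of \cite{HS25} amounts to a sharp cutoff in the time integral
defining $X$. The only divergent quantity is $\E[\nabla X\otimes\nabla X]$, and it differs from the
explicit counterterms by an absolutely convergent integral.
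\end{enumerate}

\subsection{Relation to earlier work}

The substitution $u=\Phi(X,v)$ is that of Doss \cite{Dos77} and Sussmann \cite{Sus78} for scalar
SDEs. It was used for PDEs with noise depending only on time by Lions and Souganidis \cite{LS00}. For
$\sigma(u)=u$ it is the exponential transform by which Hairer and Labb\'e \cite{HL15} constructed the
linear PAM. See also \cite{JP23} for a transformation in the same spirit for $\Phi^4_3$.

Besides \cite{HS25}, the closest works are \cite{CFX} and \cite{CX}. Chen, Fehrman and Xu \cite{CFX}
treat $f=0$ and time-independent $A$ by a refined paracontrolled ansatz. The renormalisation by
$\E[\nabla X\cdot A^\eps\nabla X]$ and the remainder kernel
$\nabla\Gamma_\eps-M^\eps\nabla\Gamma_0$, both used below, already appear there. Chen and Xu \cite{CX}
develop a paracontrolled calculus adapted to the operator. It covers the gradient term for symmetric,
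time-independent, H\"older continuous $A$, assuming convergence of the stochastic objects. From
\cite{HS25} we take the form of the counterterms, the view of oscillating functions as noises, and
the idea of comparing with frozen coefficients below scale $\eps$ (as in \cite{Sin23}) and with
homogenised coefficients above it.

We use none of the estimates of these papers. Apart from textbook material, our only input is the
pointwise bounds of Geng and Shen \cite{GS20} on the linear heat kernel, which are also an input of
\cite{HS25}. The method exploits that \eqref{e:formal} is a scalar equation with a single noise. It
does not replace the general framework of \cite{HS25}, and we do not discuss the further theorems of
that paper on other mollifiers and on $\Phi^4_3$.

\subsection{Structure of the article}

Section~\ref{s:kernels} collects estimates on heat kernels. Section~\ref{s:main} states the theorem
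and compares it with the statement in \cite{HS25}. Section~\ref{s:young} contains the linear estimate
and the fixed point argument. In Section~\ref{s:app} we transform the equation, bound the noises,
identify the counterterms and conclude.

\subsection{Notation and function spaces}

Space-time points are written $z=(x,t)$ and $z'=(y,s)$. Functions on $\T^2=\R^2/\Z^2$ are identified
with periodic functions, and $|x|$ is the distance to $0$ in $\T^2$. We set
$\Lambda_T=\T^2\times[0,T]$, $\av g=\int_{[0,1]^3}g$ and $B:B'=\sum_{i,j}B_{ij}B'_{ij}$. Throughout,
$\eps\in\{1,\frac12,\frac13,\dots\}\cup\{0\}$. For $\eps>0$, a function is \emph{$\eps$-periodic} if
it is invariant under $\eps\Z^2\times\eps^2\Z$; it is then a function on $\T^3$. Constants in
$\lesssim$ never depend on $\eps$ or $\delta$.

For $\beta\in(0,1)$, $C^\beta$ is the H\"older space for the \emph{Euclidean} distance, also in
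space-time, with norm $\|\cdot\|_\beta$. For $\beta<0$ it is the space of distributions with
$\|h\|_\beta=\sup_{j\ge-1}2^{j\beta}\|\Delta_jh\|_{L^\infty}<\infty$, where the $\Delta_j$ are
Littlewood--Paley blocks. We use three elementary facts.
\begin{enumerate}
\item[(H1)] (Young product, \cite[Ch.~2]{BCD11}.) If $0<\kappa<\beta<1$, then
$\|gh\|_{-\kappa}\lesssim\|g\|_\beta\|h\|_{-\kappa}$.
\item[(H2)] Composition with a $C^2$ function is Lipschitz on bounded subsets of $C^\beta$ for
$\beta\in(0,1)$.
\item[(H3)] If $h$ is $\eps$-periodic and $\kappa>0$, then
$\|h-\av h\|_{-\kappa}\lesssim\eps^\kappa\|h\|_{L^\infty}$. Indeed, $\Delta_j(h-\av h)=0$ unless
$2^j\gtrsim1/\eps$.
\end{enumerate}

\section{Heat Kernels and Periodic Homogenisation}\label{s:kernels}

\begin{assumption}\label{a:A}
The field $A\colon\R^3\to\R^{2\times2}$ is $\Z^3$-periodic and uniformly elliptic. For some
$\eta\in(0,1/8)$ it is $\eta$-H\"older continuous for the parabolic distance $|x-y|+|t-s|^{1/2}$.
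\end{assumption}

The upper bound on $\eta$ is no restriction, as $\eta$ may always be decreased. We write $a$ for the
symmetric part of $A$.

\subsection{Correctors}

The corrector $\phi_j$ is the $\Z^3$-periodic solution of
$\partial_t\phi_j=\nabla\cdot A(e_j+\nabla\phi_j)$ with mean zero. Set
\[
M_{ij}=\mathbf 1_{i=j}+\partial_i\phi_j\;,\qquad \bar A=\av{AM}\;,\qquad
L_0=\partial_t-\nabla\cdot\bar A\nabla\;.
\]
For a bounded periodic field $B$ of symmetric matrices we define
\begin{equation}\label{e:bar}
\bar B=\av{M^\top BM}\;.
\end{equation}
For $e\in\R^2$, testing the equation for $\phi=\sum_j(e\cdot e_j)\phi_j$ against $\phi$ gives
$\av{\nabla\phi\cdot AMe}=0$, that is, $\av{Me\cdot AMe}=e\cdot\bar Ae$. Hence $\bar a$, as defined by
\eqref{e:bar}, is the symmetric part of the homogenised matrix $\bar A$. It is positive definite.

\subsection{Kernel estimates}

Let $\Gamma_\eps(z;z')$ be the fundamental solution of $L_\eps$ on the torus, and let
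$G_r(x)=r^{-1}e^{-c|x|^2/r}$ for a sufficiently small $c>0$.

\begin{theorem}[Geng--Shen]\label{t:GS}
For $0<r=t-s\le2$ and $\nu\in[0,1/2]$,
\begin{align}
|\Gamma_\eps|+\sqrt r\,\big(|\nabla_x\Gamma_\eps|+|\nabla_y\Gamma_\eps|\big)
&\lesssim G_r(x-y)&&(\eps\ge0),\label{e:gauss}\\
|\Gamma_\eps-\Gamma_0|+\sqrt r\,|\nabla_x\Gamma_\eps-M^\eps(z)\nabla_x\Gamma_0|
&\lesssim(\eps/\sqrt r)^\nu G_r(x-y)&&(\eps>0).\label{e:hom}
\end{align}
\end{theorem}

On $\R^2$ this is the classical Gaussian bound together with \cite[Thms~1.1, 1.2 and~2.7]{GS20}, where
\eqref{e:hom} has the factor $(\eps/\sqrt r)\log(2+\sqrt r/\eps)$. That bound is stronger than
\eqref{e:hom} if $\sqrt r\ge\eps$, and otherwise \eqref{e:hom} follows from \eqref{e:gauss}. Summing
over lattice translates gives the statement on the torus.

We also need the classical interior Schauder estimate \cite[Ch.~IV]{Lie96}. Let
$P_\ell=B_\ell(x)\times(t-\ell^2,t]$ and $|h|_{P_\ell}=\sup_{P_\ell}|h|+\ell^\eta[h]$, where $[h]$ is
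the parabolic $\eta$-H\"older seminorm on $P_\ell$. Suppose that $\ell\le\eps$ or $\eps=0$, so that the
coefficients, rescaled to $P_1$, have bounded H\"older norm. Then every bounded weak solution of
$L_\eps w=\nabla\cdot h$ in $P_\ell$ satisfies
\begin{equation}\label{e:schauder}
|w|_{P_{\ell/2}}+\ell\,|\nabla w|_{P_{\ell/2}}\lesssim\sup_{P_\ell}|w|+\ell\,|h|_{P_\ell}\;.
\end{equation}
The same holds for the adjoint operator, with time reversed. Note that parabolic $\eta$-H\"older
continuity implies Euclidean $\eta/2$-H\"older continuity. In particular $M\in C^{\eta/2}$ and
$\|M^\eps\|_{\eta/2}\lesssim\eps^{-\eta}$.

\begin{lemma}\label{l:crude}
Let $\ell\in(0,1]$, with $\ell\le\eps$ or $\eps=0$. On $\{\ell^2\le t-s\le2\}$ the functions
$\Gamma_\eps$ and $\nabla_x\Gamma_\eps$ are $O(\ell^{-3})$, and their $C^{\eta/2}$ norms in $(z,z')$
are $O(\ell^{-3-\eta})$. On this set they are also bounded in $C^{1+\eta}$ as functions of $y$.
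\end{lemma}

\begin{proof}
The first bound is \eqref{e:gauss}. For the regularity in $z$, apply \eqref{e:schauder} to
$\Gamma_\eps(\cdot\,;z')$ on cylinders of radius $\ell/2$. As functions of $z'$, both $\Gamma_\eps$ and
$\nabla_x\Gamma_\eps$ solve the adjoint equation, the latter being a locally bounded limit of
difference quotients of solutions. The adjoint version of \eqref{e:schauder} gives the remaining
claims.
\end{proof}

\subsection{Frozen coefficients}

For a constant symmetric positive definite matrix $m$, let $H_m(x,r)$ be the heat kernel of
$\partial_r-\nabla\cdot m\nabla$ on $\T^2$. Thus $\Gamma_0(z;z')=H_{\bar a}(x-y,t-s)$.

\begin{lemma}\label{l:frozen}
For $0<r\le\eps^2$ and every $z=(x,t)$,
\[
\big\|\nabla_x\Gamma_\eps(z;\cdot\,,t-r)-(\nabla H_{a^\eps(z)})(x-\cdot\,,r)\big\|_{L^1(\T^2)}
\lesssim(\sqrt r/\eps)^\eta\,r^{-1/2}\;.
\]
\end{lemma}

\begin{proof}
Let $s=t-r$ and let $g$ be smooth with $|g|\le1$. Let $W$ solve the heat equation with the constant
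matrix $A^\eps(z)$, and let $W+w$ solve $L_\eps(W+w)=0$, both with datum $g$ at time $s$. By duality it
suffices to prove $\sqrt r\,|\nabla w(z)|\lesssim(\sqrt r/\eps)^\eta$. We have $w(\cdot,s)=0$ and
$L_\eps w=\nabla\cdot h$ with $h=(A^\eps-A^\eps(z))\nabla W$. For $\tau\in(s,t]$,
\[
|h(y,\tau)|\lesssim\eps^{-\eta}\big(|x-y|+\sqrt r\big)^\eta(\tau-s)^{-1/2}\;.
\]
Let $P$ be the cylinder of radius $\sqrt r/2$ at $z$. Duhamel's formula and the bound on
$\nabla_y\Gamma_\eps$ in \eqref{e:gauss} give, for $(x',t')\in P$,
\[
|w(x',t')|\lesssim(\sqrt r/\eps)^\eta\int_s^{t'}(t'-\tau)^{-1/2}(\tau-s)^{-1/2}\,d\tau
=\pi(\sqrt r/\eps)^\eta\;.
\]
Moreover $|A^\eps-A^\eps(z)|_P\lesssim(\sqrt r/\eps)^\eta$ and $|\nabla W|_P\lesssim r^{-1/2}$, so that
$\sqrt r\,|h|_P\lesssim(\sqrt r/\eps)^\eta$. Now apply \eqref{e:schauder}.
\end{proof}

\section{Main Result on the g-PAM Equation}\label{s:main}

Let $f\colon\R^3\to\R^{2\times2}$ be bounded, measurable and $\Z^3$-periodic. It is only ever
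contracted with symmetric matrices, so we take it symmetric. Let $\sigma\in C^4(\R)$ and let $\xi$ be
white noise on $\T^2$. As in \cite{HS25}, set
\[
\xi_{\eps,\delta}(z)=\xi\big(\Gamma_\eps(z;\cdot\,,t-\delta^2)\big)\;,\qquad
\square=\{1,\tfrac12,\tfrac13,\dots\}\times(0,1]\;,
\]
and let $\bsquare$ be the closure of $\square$ in $[0,1]^2$. For bounded functions $C^a$ and $C^f$,
consider
\begin{equation}\label{e:ren}
L_\eps u=\nabla u\cdot f^\eps\nabla u-C^f\sigma(u)^2
+\sigma(u)\big(\xi_{\eps,\delta}-C^a\sigma'(u)\big)\;,\qquad u(\cdot,0)=\uin_\eps\;.
\end{equation}
For $\eps=0$, the field $f^\eps$ is to be replaced by the matrix $\bar f$ of \eqref{e:bar}.

A \emph{solution} on $\Lambda_T$ is a continuous function that solves \eqref{e:ren} weakly for $t>0$
and for which $t^b\nabla u$ is bounded for some $b\in(0,1/2)$. There is at most one. Indeed, if $w$ is
the difference of two solutions and $d=\sup_{\Lambda_\tau}(|w|+t^b|\nabla w|)$, then Duhamel's formula
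and \eqref{e:gauss} give $d\lesssim\tau^{1/2-b}d$. So $w$ vanishes for a short time, and one iterates.

To describe the counterterms, let $Q(m)=m^{-1}/\sqrt{\det m}$ and
\[
\alpha_{\eps,\delta}=\frac1{4\pi}\log\frac{\eps\vee\delta}{\delta}\;,\qquad
\bar\alpha_{\eps,\delta}=\frac1{4\pi}\log\frac1{\eps\vee\delta}\;.
\]
Given constants $c_{\eps,\delta},\gamma_{\eps,\delta}\in\R$ and $\bc_{\eps,\delta}\in\R^{2\times2}$,
we put, for $(\eps,\delta)\in\square$,
\begin{equation}\label{e:counter}
\begin{aligned}
C^a_{\eps,\delta}&=\frac{2\alpha_{\eps,\delta}}{\sqrt{\det a^\eps}}
+\frac{2\bar\alpha_{\eps,\delta}}{\sqrt{\det\bar a}}+c_{\eps,\delta}\;,\\
C^f_{\eps,\delta}&=f^\eps:\Big(\alpha_{\eps,\delta}\,Q(a^\eps)
+\bar\alpha_{\eps,\delta}\,M^\eps Q(\bar a)(M^\eps)^\top+\bc_{\eps,\delta}\Big)
+\gamma_{\eps,\delta}\;.
\end{aligned}
\end{equation}

We also recall the notion of solution of \cite{Sin23} for fixed $\eps>0$. One fixes constants
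$\beta^a_\delta$ and $\beta^f_\delta$ such that $\beta^a_\delta-\frac1{2\pi}|\log\delta|$ and
$\beta^f_\delta-\frac1{4\pi}|\log\delta|$ converge as $\delta\to0$; the two limits parametrise the
solution family. The solution of \eqref{e:ren} with noise $\xi$ and bounded $C^a,C^f$ is then the limit
as $\delta\to0$ of the solutions with noise $\xi_{\eps,\delta}$ and counterterms
\begin{equation}\label{e:singh}
C^a+\beta^a_\delta/\sqrt{\det a^\eps}\;,\qquad C^f+\beta^f_\delta\,f^\eps:Q(a^\eps)\;.
\end{equation}

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:A} hold, and let $\uin_\eps\to\uin_0$ in $C^\eta(\T^2)$ as $\eps\to0$. There
exist constants $c_{\eps,\delta}$, $\bc_{\eps,\delta}$, $\gamma_{\eps,\delta}$, bounded on $\square$,
and a random time $T>0$ such that the following holds almost surely. For all $(\eps,\delta)\in\square$,
equation \eqref{e:ren} with the counterterms \eqref{e:counter} has a solution $u_{\eps,\delta}$ on
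$\Lambda_T$, and the map
\[
\square\to C(\Lambda_T)\;,\qquad(\eps,\delta)\mapsto u_{\eps,\delta}
\]
has a unique continuous extension to $\bsquare$. In particular, the extension is continuous in
probability. Furthermore:
\begin{enumerate}
\item For $\delta>0$, the constants $\alpha_{\eps,\delta}$, $c_{\eps,\delta}$, $\bc_{\eps,\delta}$,
$\gamma_{\eps,\delta}$ tend to $0$ and $\bar\alpha_{\eps,\delta}$ tends to $\bar\alpha_{0,\delta}$ as
$\eps\to0$. The function $u_{0,\delta}$ solves \eqref{e:ren} with $\eps=0$ and
\begin{equation}\label{e:counter0}
C^a_{0,\delta}=2\bar\alpha_{0,\delta}/\sqrt{\det\bar a}\;,\qquad
C^f_{0,\delta}=\bar\alpha_{0,\delta}\,\bar f:Q(\bar a)\;.
\end{equation}
\item For $\eps>0$, the constants $\bar\alpha_{\eps,\delta}$, $c_{\eps,\delta}$, $\bc_{\eps,\delta}$,
$\gamma_{\eps,\delta}$ have limits as $\delta\to0$. There are constants $\hat\alpha^a_\eps$,
$\hat\alpha^f_\eps$ such that $u_{\eps,0}$ is the solution, in the sense of \cite{Sin23}, of
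\eqref{e:ren} with noise $\xi$ and
\begin{equation}\label{e:finite}
\begin{aligned}
C^a&=-\frac{\hat\alpha^a_\eps}{\sqrt{\det a^\eps}}
+\frac{2\bar\alpha_{\eps,0}}{\sqrt{\det\bar a}}+c_{\eps,0}\;,\\
C^f&=f^\eps:\Big(-\hat\alpha^f_\eps\,Q(a^\eps)
+\bar\alpha_{\eps,0}\,M^\eps Q(\bar a)(M^\eps)^\top+\bc_{\eps,0}\Big)+\gamma_{\eps,0}\;.
\end{aligned}
\end{equation}
\item If $f$ is constant, then $\gamma_{\eps,\delta}=0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with {\cite[Thm~3.2]{HS25}}]
The four divergent constants are prescribed there up to functions continuous on $[0,1]^2$. We take them
to be exactly $2\alpha$, $\alpha$, $2\bar\alpha$ and $\bar\alpha$. The hypotheses there are stronger in
two respects. The field $A$ has H\"older regularity greater than one, and the initial conditions are
prepared:
\[
\uin_\eps(x)=\int_{\T^2}\Gamma_\eps(x,0;y,-\eps)\,v_0(y)\,dy\;,\qquad v_0\in C^{1/2}\;.
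\]
Such data are covered by Theorem~\ref{t:main}. Indeed, \eqref{e:gauss} gives
$|\uin_\eps-v_0|\lesssim\eps^{1/4}$ and $|\nabla\uin_\eps|\lesssim\eps^{-1/4}$, so $\uin_\eps$ is
bounded in $C^{1/2}$ and converges to $v_0$ in $C^\eta$. The case of unprepared data was left open in
\cite[Rem.~3.5]{HS25}.
\end{remark}

\begin{remark}[Two corrections]
The homogenised equation in \cite[Thm~3.2]{HS25} is printed with $\av f$ in place of
$\bar f=\av{M^\top fM}$. In that form the statement is false. Take $\sigma=0$ and
$f=A=g(x_1)\,\mathrm{id}$, with $g$ smooth, positive and non-constant, and take a non-constant $v_0$
depending only on $x_1$. Then $L_\eps e^{u}=0$. By \eqref{e:hom} the limit as $\eps\to0$ satisfies
$L_0e^{u}=0$, that is, $L_0u=\bar a_{11}(\partial_1u)^2$. But
$\bar a_{11}=\av{1/g}^{-1}<\av g=\av{f_{11}}$. The appearance of the corrector matrix in such limits is
classical, see \cite{BBM92}.

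Secondly, the matrix $\bar A$ in the counterterms of \cite{HS25} has to be read as its symmetric part
$\bar a$. Adding a constant antisymmetric matrix to $A$ changes $\det\bar A$ but does not change
$L_\eps$.
\end{remark}

\section{Homogenisation and Young Products}\label{s:young}

This section is deterministic. We fix the exponents
\[
\theta=\eta/2\;,\qquad b=(1-\theta)/2\;,\qquad\kappa=\theta^2/63\;.
\]

\subsection{A uniform linear estimate}

For $0\le s<t\le1$ define the $\R^5$-valued kernels
\[
S_\eps(z;z')=\Big(\Gamma_\eps,\ t^b\nabla_x\Gamma_0,\
t^b\big(\nabla_x\Gamma_\eps-M^\eps(z)\nabla_x\Gamma_0\big)\Big)\;,\qquad
S_0(z;z')=\big(\Gamma_0,\ t^b\nabla_x\Gamma_0,\ 0\big)\;,
\]
where $\eps>0$. For $\eps\ge0$, $g\in C^\eta(\T^2)$ and $h\in L^\infty(\T^2\times\R)$, set
\[
\cJ_\eps g(z)=\int_{\T^2}S_\eps(z;y,0)g(y)\,dy\;,\qquad
\cK_\eps h(z)=\int_{\Lambda_t}S_\eps(z;z')\,s^{-2b}h(z')\,dz'\;,
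\]
with $\cJ_\eps g=(g,0,0)$ and $\cK_\eps h=0$ at $t=0$. If $(v,p,q)=\cJ_\eps g+\cK_\eps h$, then
Duhamel's formula gives
\begin{equation}\label{e:meaning}
L_\eps v=t^{-2b}h\;,\qquad v(\cdot,0)=g\;,\qquad t^b\nabla v=M^\eps p+q\;.
\end{equation}
For $\eps=0$ the last identity is replaced by $t^b\nabla v=p$ and $q=0$.

\begin{proposition}\label{p:linear}
The operator $\cK_\eps$ extends to $C^{-\kappa}(\T^2\times\R)$, with $\cK_\eps h=0$ at $t=0$. In
$C^{3\kappa}(\Lambda_1)$ one has
\begin{align*}
\|\cK_\eps h\|_{3\kappa}&\lesssim\|h\|_{-\kappa}\;,&
\|(\cK_\eps-\cK_0)h\|_{3\kappa}&\lesssim\eps^{3\kappa}\|h\|_{-\kappa}\;,\\
\|\cJ_\eps g\|_{3\kappa}&\lesssim\|g\|_\eta\;,&
\|(\cJ_\eps-\cJ_0)g\|_{3\kappa}&\lesssim\eps^{3\kappa}\|g\|_\eta\;.
\end{align*}
\end{proposition}

\begin{proof}
Write $r=t-s$. Since $t^b\ge\sqrt r$, Theorem~\ref{t:GS} gives
\begin{equation}\label{e:S}
|S_\eps|\lesssim t^br^{-1/2}G_r(x-y)\;,\qquad
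|S_\eps-S_0|\lesssim\eps^\theta r^{-\theta/2}\,t^br^{-1/2}G_r(x-y)\;.
\end{equation}
By the choice of $b$, the quantity
\begin{equation}\label{e:beta}
t^b\int_0^t(r\wedge s)^{-\theta/2}\,r^{-1/2}s^{-2b}\,ds
\end{equation}
is finite and independent of $t$. In particular,
\begin{equation}\label{e:K1}
\|(\cK_\eps-\cK_0)h\|_{L^\infty}\lesssim\eps^\theta\|h\|_{L^\infty}\;.
\end{equation}

\emph{Step 1: approximation at scale $\ell$.}
Let $K=S_\eps s^{-2b}\mathbf 1_{0<s<t}$ be the kernel of $\cK_\eps$. Fix a smooth function
$\chi\colon\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For
$\ell\in(0,1]$ let $\eps(\ell)=\eps$ if $\ell\le\eps$, and $\eps(\ell)=0$ otherwise. Set
\[
K^\ell=\chi(r/\ell^2)\,\chi(s/\ell^2)\,S_{\eps(\ell)}\,s^{-2b}\;.
\]
The cutoffs only act where $r\wedge s\le2\ell^2$, and $S_\eps$ is only replaced by $S_0$ when
$\eps<\ell$. Hence \eqref{e:S} and \eqref{e:beta} give the first of the bounds
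\begin{equation}\label{e:approx}
\sup_{z\in\Lambda_1}\|(K-K^\ell)(z;\cdot)\|_{L^1}\lesssim\ell^\theta\;,\qquad
\|K^\ell\|_\theta\lesssim\ell^{-6}\;.
\end{equation}
The second, in which the norm is taken in $(z,z')$, follows from Lemma~\ref{l:crude}, because
$s^{-2b}\le\ell^{-2}$ on the support of $K^\ell$ and each H\"older quotient costs a factor
$\ell^{-\eta}$.

\emph{Step 2: interpolation.}
Let $h_j=\Delta_jh$. If $\varphi\in C^\theta(\T^2\times\R)$ is supported in $\Lambda_1$, then
$|\int\varphi h_j|\lesssim2^{-j\theta}\|\varphi\|_\theta\|h_j\|_{L^\infty}$. Indeed, for $j\ge0$ one has
$h_j=2^{3j}\psi(2^j\cdot)*h_j$ for a fixed Schwartz function $\psi$ of mean zero, and one moves the
convolution onto $\varphi$. Therefore \eqref{e:approx} gives
\begin{align*}
|\cK_\eps h_j(z)|&\lesssim\big(\ell^\theta+\ell^{-6}2^{-j\theta}\big)\|h_j\|_{L^\infty}\;,\\
|\cK_\eps h_j(z)-\cK_\eps h_j(\bar z)|
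&\lesssim\big(\ell^\theta+\ell^{-6}|z-\bar z|^\theta\big)\|h_j\|_{L^\infty}\;.
\end{align*}
For $0<\lambda\le2$, the choice $\ell=(\lambda\wedge1)^{\theta/7}$ yields
$\ell^\theta+\ell^{-6}\lambda^\theta\lesssim\lambda^{9\kappa}$. So the increment of $\cK_\eps h_j$
between $z$ and $\bar z$ is at most a multiple of
$\min(2^{-j},|z-\bar z|)^{9\kappa}\|h_j\|_{L^\infty}$. By \eqref{e:K1}, that of $(\cK_\eps-\cK_0)h_j$ is
at most a multiple of $\min(\eps,2^{-j},|z-\bar z|)^{9\kappa}\|h_j\|_{L^\infty}$. The suprema obey the
same bounds without $|z-\bar z|$. Bounding each minimum by a geometric mean, we obtain
\[
\|\cK_\eps h_j\|_{3\kappa}\lesssim2^{-3\kappa j}\|h_j\|_{L^\infty}\;,\qquad
\|(\cK_\eps-\cK_0)h_j\|_{3\kappa}\lesssim\eps^{3\kappa}2^{-3\kappa j}\|h_j\|_{L^\infty}\;.
\]
Since $\|h_j\|_{L^\infty}\le2^{\kappa j}\|h\|_{-\kappa}$, the series $\sum_j\cK_\eps h_j$ converges and
satisfies the claimed bounds. For bounded $h$ it equals $\cK_\eps h$, because the partial sums of
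$\sum_jh_j$ are bounded and converge to $h$ almost everywhere.

\emph{Step 3: initial data.}
Let $\|g\|_\eta\le1$. Since $\int S_\eps(z;y,0)\,dy=(1,0,0)$,
\[
J_\eps(z):=\cJ_\eps g(z)-(g(x),0,0)=\int_{\T^2}S_\eps(z;y,0)\big(g(y)-g(x)\big)\,dy\;.
\]
By \eqref{e:S}, $|J_\eps|\lesssim t^{b-1/2+\eta/2}=t^{\theta/2}$ and $|J_\eps-J_0|\lesssim\eps^\theta$.
Hence $J_\eps$ is uniformly within $O(\ell^\theta)$ of $\chi(t/\ell^2)J_{\eps(\ell)}$, whose $C^\theta$
norm is $O(\ell^{-6})$ by Lemma~\ref{l:crude}. Choosing $\ell$ as in Step~2 gives
$\|J_\eps\|_{9\kappa}\lesssim1$. Interpolating with $|J_\eps-J_0|\lesssim\eps^\theta$ completes the
proof.
\end{proof}

\subsection{A fixed point theorem}

Fix $n$ and $F\in C^2(\R^7;\R^n)$. For data
\[
\bZ=(g,X,\zeta)\in\mathcal Z:=C^\eta(\T^2)\times C^\eta(\T^3)\times C^{-\kappa}(\T^3;\R^n)
\]
we consider the following equation for $V\in C^{2\kappa}(\Lambda_T;\R^5)$:
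\begin{equation}\label{e:fp}
V=\cJ_\eps g+\cK_\eps\big[F(t^b,X,V)\cdot\zeta\big]\quad\text{on }\Lambda_T\;.
\end{equation}
Here $F(t^b,X,V)$ is extended from $\Lambda_T$ to $\T^2\times\R$ by replacing $t$ with
$(t\vee0)\wedge T$, which preserves its H\"older norm.

\begin{proposition}\label{p:fp}
For every $R\ge1$ there are $T_R\in(0,1]$ and $C_R<\infty$ with the following property. For all
$\eps\ge0$ and $\|\bZ\|\le R$, equation \eqref{e:fp} has a solution $V_\eps(\bZ)$ on $\Lambda_{T_R}$
with $\|V_\eps(\bZ)\|_{2\kappa}\le C_R$. If also $\|\bZ'\|\le R$, then
\[
\|V_\eps(\bZ)-V_\eps(\bZ')\|_{2\kappa}\le C_R\|\bZ-\bZ'\|\;,\qquad
\|V_\eps(\bZ)-V_0(\bZ)\|_{2\kappa}\le C_R\,\eps^{3\kappa}\;.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p:linear}, $\|\cJ_\eps g\|_{2\kappa}\le R'$ for some $R'$ depending only on $R$. By
(H1) and (H2), the map $(V,\bZ)\mapsto F(t^b,X,V)\cdot\zeta\in C^{-\kappa}$ is bounded and Lipschitz on
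$\{\|V\|_{2\kappa}\le R'+1,\ \|\bZ\|\le R\}$, uniformly in $T\le1$. A function $w$ that vanishes at
$t=0$ satisfies $\|w\|_{2\kappa}\lesssim T^\kappa\|w\|_{3\kappa}$ on $\Lambda_T$, and this applies to
$w=\cK_\eps h$. So for $T=T_R$ small enough, the right-hand side of \eqref{e:fp} maps the ball of radius
$R'+1$ into itself with Lipschitz constant $1/2$. On this ball it is Lipschitz in $\bZ$, and it changes
by $O(\eps^{3\kappa})$ when $\eps$ is replaced by $0$. The fixed points inherit both properties.
\end{proof}

\section{Application to the Oscillatory g-PAM}\label{s:app}

We assume for now that $\sigma$ has compact support. This restriction is removed at the end.

\subsection{The transformed equation}

For $\eps\ge0$ and $\delta\in(0,1]$ let
\[
X_{\eps,\delta}(z)=\int_{t-1}^{t-\delta^2}\xi\big(\Gamma_\eps(z;\cdot\,,s)\big)\,ds
=\int_{\delta^2}^1\xi_{\eps,\sqrt r}(z)\,dr\;.
\]
Almost surely $\xi\in C^{-1-\eta/2}(\T^2)$. On this event, Lemma~\ref{l:crude} shows that
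$\xi_{\eps,\delta}$, $X_{\eps,\delta}$ and $\nabla X_{\eps,\delta}$ are defined pathwise and are
continuous in $(z,\delta)$. They are $1$-periodic in time, so they are functions on $\T^3$. The first
integrand is annihilated by $L_\eps$ for each $s$, and therefore
\begin{equation}\label{e:X}
L_\eps X_{\eps,\delta}=\xi_{\eps,\delta}-\xi_{\eps,1}\;.
\end{equation}

Let $\Phi\in C^4(\R^2)$ be the flow of $\sigma$. Writing derivatives as subscripts,
$\Phi_X=\sigma(\Phi)$ and $\Phi(0,v)=v$. Then $\Phi_v>0$ and $\Phi_{XX}=(\sigma\sigma')(\Phi)$, and
$\Phi(-X,\cdot)$ is the inverse of $\Phi(X,\cdot)$. For $X=X_{\eps,\delta}$ and $u=\Phi(X,v)$ the chain
rule gives $\nabla u=\Phi_X\nabla X+\Phi_v\nabla v$ and
\[
L_\eps u=\Phi_XL_\eps X+\Phi_vL_\eps v-\Phi_{XX}\nabla X\cdot a^\eps\nabla X
-2\Phi_{Xv}\nabla v\cdot a^\eps\nabla X-\Phi_{vv}\nabla v\cdot a^\eps\nabla v\;.
\]
This holds weakly as soon as $v$, $\nabla v$ and $L_\eps v$ are locally bounded: for a test function
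$\varphi$, test the equations for $X$ and $v$ against $\varphi\,\Phi_X(X,v)$ and
$\varphi\,\Phi_v(X,v)$. By \eqref{e:X}, the first term on the right produces
$\sigma(u)\xi_{\eps,\delta}$. Hence $u$ solves the equation in \eqref{e:ren} provided that
\begin{equation}\label{e:v}
L_\eps v=F_*\,\xi_{\eps,1}+\sum_{B\in\{a,f\}}\Big(F_0^B\big(\nabla X\cdot B^\eps\nabla X-C^B\big)
+2F_1^B\,\nabla v\cdot B^\eps\nabla X+F_2^B\,\nabla v\cdot B^\eps\nabla v\Big)\;.
\end{equation}
The coefficients are the following $C^2$ functions of $(X,v)$:
\[
F_*=\frac{\Phi_X}{\Phi_v}\;,\quad
(F^a_0,F^a_1,F^a_2)=\frac{(\Phi_{XX},\Phi_{Xv},\Phi_{vv})}{\Phi_v}\;,\quad
(F^f_0,F^f_1,F^f_2)=\frac{(\Phi_X^2,\Phi_X\Phi_v,\Phi_v^2)}{\Phi_v}\;.
\]
For $\eps=0$ the same computation applies with $B^\eps$ replaced by $\bar B$.

To bring \eqref{e:v} into the form \eqref{e:fp}, write $V=(v,w)$ with $w=(p,q)\in\R^4$. Let
$N=(M\ \ \mathrm{id})$, a $2\times4$ matrix field, so that $N^\eps w=M^\eps p+q$. The noise
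$\zeta=\zeta_{\eps,\delta}$ consists of $\zeta_*=\xi_{\eps,1}$ and, for $B\in\{a,f\}$, of the following
scalar, vector and matrix.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&\zeta^B_0&\zeta^B_1&\zeta^B_2\\\hline
\eps>0&\ \nabla X\cdot B^\eps\nabla X-C^B\ &\ (N^\top B)^\eps\nabla X\ &\ (N^\top BN)^\eps\\
\eps=0&\nabla X\cdot\bar B\nabla X-C^B&\av{N^\top BM}\nabla X&\av{N^\top BN}
\end{array}
\]
We define $F$, which depends on neither $\eps$ nor $\delta$, by
\[
F(\tau,X,v,w)\cdot\zeta=\tau^2F_*\zeta_*+\sum_{B\in\{a,f\}}
\Big(\tau^2F^B_0\zeta^B_0+2\tau F^B_1\,w\cdot\zeta^B_1+F^B_2\,w\cdot\zeta^B_2w\Big)\;.
\]

\begin{lemma}\label{l:equiv}
Let $\eps\ge0$ and $\delta>0$, and let $C^a,C^f\in L^\infty(\T^3)$. Suppose that $V=(v,w)$ solves
\eqref{e:fp} with data
\begin{equation}\label{e:data}
\bZ_{\eps,\delta}=\Big(\Phi\big(-X_{\eps,\delta}(\cdot,0),\uin_\eps\big),\ X_{\eps,\delta},\
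\zeta_{\eps,\delta}\Big)\;.
\end{equation}
Then $u=\Phi(X_{\eps,\delta},v)$ is the solution of \eqref{e:ren} on $\Lambda_T$.
\end{lemma}

\begin{proof}
Since $\delta>0$, the function $h=F(t^b,X,V)\cdot\zeta$ is bounded, so \eqref{e:meaning} applies. It
gives $N^\eps w=t^b\nabla v$ if $\eps>0$, and $w=(t^b\nabla v,0)$, hence $Nw=t^bM\nabla v$, if
$\eps=0$. In both cases $L_\eps v=t^{-2b}h$ is exactly \eqref{e:v}. Finally, $u$ is continuous,
$t^b\nabla u$ is bounded and $u(\cdot,0)=\uin_\eps$.
\end{proof}

\subsection{Convergence of the noises}

Let $Z_{\eps,\delta}$, for $\eps\ge0$ and $\delta\in(0,1]$, be random elements of a Banach space that
are almost surely continuous in $\delta$. We call the family \emph{stable} if there is $\vartheta>0$
such that, for every $p<\infty$,
\begin{equation}\label{e:stable}
\|Z_{\eps,\delta}-Z_{\eps,\delta'}\|_{L^p(\Omega)}\lesssim|\delta-\delta'|^\vartheta\;,\qquad
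\|Z_{\eps,\delta}-Z_{0,\delta}\|_{L^p(\Omega)}\lesssim\eps^\vartheta\;.
\end{equation}

\begin{lemma}\label{l:stable}
A stable family almost surely extends continuously to $\bsquare$.
\end{lemma}

\begin{proof}
For each $\eps$, Kolmogorov's criterion gives a continuous extension to $\delta\in[0,1]$. The
increments of $Z_{\eps,\delta}-Z_{0,\delta}$ in $\delta$ are
$O(\eps^{\vartheta/2}|\delta-\delta'|^{\vartheta/2})$ in $L^p(\Omega)$. For large $p$ the same
criterion thus gives $\E\sup_\delta\|Z_{\eps,\delta}-Z_{0,\delta}\|^p\lesssim\eps^{p\vartheta/2}$,
which is summable over $\eps=1,\frac12,\frac13,\dots$ Hence, almost surely,
$Z_{\eps,\delta}\to Z_{0,\delta}$ uniformly in $\delta$.
\end{proof}

\begin{lemma}\label{l:X}
The family $X_{\eps,\delta}$ is stable in $C^\eta(\T^3)$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $Y_{\eps,r}=\xi_{\eps,\sqrt r}$. Since
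$\|G_r\|_{L^2}\lesssim r^{-1/2}$, Theorem~\ref{t:GS} gives
\[
\|Y_{\eps,r}(z)\|\lesssim r^{-1/2}\;,\qquad\|\nabla Y_{\eps,r}(z)\|\lesssim r^{-1}\;,\qquad
\|(Y_{\eps,r}-Y_{0,r})(z)\|\lesssim\eps^{1/2}r^{-3/4}\;.
\]
The first two bounds imply $\|Y_{\eps,r}(x,t)-Y_{\eps,r}(y,t)\|\lesssim|x-y|^{1/2}r^{-3/4}$. Integrating
in $r$, we find for $X=X_{\eps,\delta}$ that
\[
\|(X-X_{\eps,\delta'})(z)\|\lesssim|\delta-\delta'|\;,\quad
\|(X-X_{0,\delta})(z)\|\lesssim\eps^{1/2}\;,\quad
\|X(x,t)-X(y,t)\|\lesssim|x-y|^{1/2}\;.
\]
For $\tau\in(0,1]$, the Chapman--Kolmogorov identity gives
\[
\int_{\T^2}\Gamma_\eps(x,t+\tau;y,t)X(y,t)\,dy=\int_{\delta^2+\tau}^{1+\tau}Y_{\eps,r}(x,t+\tau)\,dr\;.
\]
The left-hand side is within $O(\tau^{1/4})$ of $X(x,t)$, and the right-hand side is within
$O(\tau^{1/2})$ of $X(x,t+\tau)$. Thus $\|X(z)-X(\bar z)\|\lesssim|z-\bar z|^{1/4}$. Taking geometric
means, the increments of $X-X_{\eps,\delta'}$ are $O(|\delta-\delta'|^{1/2}|z-\bar z|^{1/8})$ and those
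of $X-X_{0,\delta}$ are $O(\eps^{1/4}|z-\bar z|^{1/8})$. These fields are Gaussian and $\eta<1/8$, so
Kolmogorov's criterion in $z$ gives \eqref{e:stable}.
\end{proof}

All other stochastic bounds come from the next lemma. Let $\nu=\kappa/4$. For a bounded measurable
kernel $K$ on $\T^3\times\T^2$, set
\[
[K]=\sup_{z,y}|x-y|^{1+\nu}|K(z,y)|\;,\qquad Y_K(z)=\xi(K(z,\cdot))\;.
\]

\begin{lemma}\label{l:chaos}
For every $p<\infty$,
\[
\|Y_K\|_{L^p(\Omega;C^{-\kappa})}\lesssim[K]\;,\qquad
\|Y_KY_{K'}-\E[Y_KY_{K'}]\|_{L^p(\Omega;C^{-\kappa})}\lesssim[K][K']\;.
\]
\end{lemma}

\begin{proof}
Assume $[K]=[K']=1$ and let $W$ be either of the two fields. We have
$\int|x-y|^{-1-\nu}|\bar x-y|^{-1-\nu}dy\lesssim|x-\bar x|^{-2\nu}$, so Wick's formula gives
$|\E W(z)W(\bar z)|\lesssim|x-\bar x|^{-4\nu}$. Hence $\E|\Delta_jW(z)|^2\lesssim2^{4\nu j}$. By
Bernstein's inequality and the equivalence of moments in a fixed Wiener chaos,
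\[
\E\|W\|_{-\kappa}^p\lesssim\sum_j2^{-\kappa jp}\,2^{3j}\,\E\|\Delta_jW\|^p_{L^p(\T^3)}
\lesssim\sum_j2^{j(3-\kappa p/2)}\;,
\]
which is finite for large $p$.
\end{proof}

\begin{proposition}\label{p:noise}
The families $\zeta_*$, $\zeta^B_0-\E\zeta^B_0$, $\zeta^B_1$ and $\zeta^B_2$ are stable in
$C^{-\kappa}(\T^3)$.
\end{proposition}

\begin{proof}
For $\zeta_2^B$ this is (H3). For $\zeta_*$ it follows from Lemma~\ref{l:chaos} and \eqref{e:hom} with
$r=1$. For the other two families, note that $\nabla X_{\eps,\delta}=Y_{K_{\eps,\delta}}$ with
\[
K_{\eps,\delta}(z,y)=\int_{\delta^2}^1\nabla_x\Gamma_\eps(z;y,t-r)\,dr\;.
\]
We have $r^{-1/2}G_r(x)\lesssim r^{\nu/2-1}|x|^{-1-\nu}$ and
$\int_0^1r^{-(1+\nu)/2}G_r(x)\,dr\lesssim|x|^{-1-\nu}$. So Theorem~\ref{t:GS} gives
\[
[K_{\eps,\delta}]\lesssim1\;,\qquad
[K_{\eps,\delta}-K_{\eps,\delta'}]\lesssim|\delta-\delta'|^\nu\;,\qquad
[K_{\eps,\delta}-M^\eps K_{0,\delta}]\lesssim\eps^\nu\;.
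\]
Bounded deterministic factors can be absorbed into the kernels in Lemma~\ref{l:chaos}. By
multilinearity, that lemma yields the first bound in \eqref{e:stable}. It also allows us to replace
$\nabla X_{\eps,\delta}$ by $M^\eps\nabla X_{0,\delta}$, at a cost $O(\eps^\nu)$.

After this replacement, each component of the difference from the noise at $\eps=0$ is a finite sum of
terms $(g^\eps-\av g)W_\delta$. Here $g$ is an entry of $N^\top BM$, and $W_\delta$ is either
$\partial_iX_{0,\delta}$ or $\partial_iX_{0,\delta}\partial_jX_{0,\delta}$ minus its mean. Let
$\ell\in(0,1]$. By Lemma~\ref{l:chaos}, replacing $W_\delta$ by $W_{\delta\vee\ell}$ costs
$O(\ell^\nu)$. The field $X_{0,\delta\vee\ell}$ does not depend on $t$. By the smoothing of the
constant coefficient heat semigroup, its first two derivatives are $O(\ell^{-2}\|\xi\|_{-2})$. Hence
(H1) and (H3) give
\[
\|(g^\eps-\av g)W_\delta\|_{L^p(\Omega;C^{-\kappa})}\lesssim\ell^\nu+\eps^\kappa\ell^{-4}\;.
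\]
Choosing $\ell=\eps^{\kappa/5}$ proves the second bound in \eqref{e:stable}.
\end{proof}

\subsection{Identification of the counterterms and proof of the main result}

It remains to control $\E\zeta^B_0$, which is determined by
$\Sigma_{\eps,\delta}=\E[\nabla X_{\eps,\delta}\otimes\nabla X_{\eps,\delta}]$.

\begin{proposition}\label{p:cov}
There is a continuous map $D\colon[0,1]\to\R^{2\times2}$ such that
$\Sigma_{0,\delta}=\bar\alpha_{0,\delta}Q(\bar a)+D_\delta$ and, for $(\eps,\delta)\in\square$,
\[
\Sigma_{\eps,\delta}=\alpha_{\eps,\delta}\,Q(a^\eps)
+M^\eps\big(\bar\alpha_{\eps,\delta}\,Q(\bar a)+D_\delta\big)(M^\eps)^\top+E_{\eps,\delta}\;,
\]
where $E_{\eps,\delta}$ is $\eps$-periodic and has the following properties.
\begin{enumerate}
\item[(a)] $\sup_{(\eps,\delta)\in\square}\|E_{\eps,\delta}\|_{L^\infty}<\infty$.
\item[(b)] For each $\eps>0$, the map $\delta\mapsto E_{\eps,\delta}\in L^\infty$ extends continuously
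to $[0,1]$.
\item[(c)] For each $\delta>0$, $\|E_{\eps,\delta}\|_{L^\infty}\to0$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Periodicity holds because $\Gamma_\eps$ is invariant under simultaneous shifts of both arguments by
$\eps\Z^2\times\eps^2\Z$. Write $(k,k')=\int_{\T^2}k\otimes k'$.

\emph{Constant coefficients.} Let $m$ range over a compact set of positive definite matrices. For
$r,r'\le1$, the semigroup property gives
\[
\big(\nabla H_m(\cdot,r),\nabla H_m(\cdot,r')\big)=-\nabla^2H_m(0,r+r')
=\frac{Q(m)}{8\pi(r+r')^2}+O(1)\;,
\]
where the bounded term comes from the non-zero lattice translates of the Gaussian. For
$0<\delta\le\rho\le1$, the integral of this expression over $[\delta^2,\rho^2]^2$ equals
\begin{equation}\label{e:const}
\frac{Q(m)}{4\pi}\log\frac\rho\delta+R_m(\delta,\rho)\;,\qquad
R_m(\delta,\rho)=\frac{Q(m)}{4\pi}\log\frac{1+\delta^2/\rho^2}2+\iint_{[\delta^2,\rho^2]^2}O(1)\;.
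\end{equation}
The remainder $R_m$ is bounded and vanishes for $\delta=\rho$. For fixed $\rho$ it is continuous in
$\delta\in[0,\rho]$, uniformly in $m$. Setting $D_\delta=R_{\bar a}(\delta,1)$ gives the formula for
$\Sigma_{0,\delta}$.

\emph{Oscillating coefficients.} Fix $\eps>0$ and $z$, and let
$k_r=\nabla_x\Gamma_\eps(z;\cdot\,,t-r)$. Then $\Sigma_{\eps,\delta}(z)$ is the integral of
$(k_r,k_{r'})$ over $[\delta^2,1]^2$. Define
\[
\hat k_r=\begin{cases}(\nabla H_{a^\eps(z)})(x-\cdot\,,r)&\text{if }r<\eps^2,\\
M^\eps(z)(\nabla H_{\bar a})(x-\cdot\,,r)&\text{if }r\ge\eps^2,\end{cases}
\qquad\omega(r)=\Big(\frac{\sqrt r}\eps\wedge\frac\eps{\sqrt r}\Big)^{\eta/2}\;.
\]
Both $k_r$ and $\hat k_r$ are $O(r^{-1/2})$ in $L^1$ and $O(r^{-3/2})$ in $L^\infty$. By
Lemma~\ref{l:frozen} and \eqref{e:hom}, $\|k_r-\hat k_r\|_{L^1}\lesssim\omega(r)^2r^{-1/2}$. Pairing
$L^1$ with $L^\infty$ in both possible ways, we get
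\[
|(k_r,k_{r'})-(\hat k_r,\hat k_{r'})|\lesssim e(r,r')+e(r',r)\;,\qquad
e(r,r')=\frac1{\sqrt{rr'}}\min\Big(\frac{\omega(r)^2}{r'},\frac1r\Big)\;.
\]
This bound is integrable uniformly in $\eps$, since
\begin{equation}\label{e:int}
\int_0^\infty e(r,r')\,dr'=\frac{4\omega(r)}r\;,\qquad\int_0^\infty\omega(r)\,\frac{dr}r=\frac8\eta\;.
\end{equation}
On the region $r<\eps^2\le r'$ we have $|(\hat k_r,\hat k_{r'})|\lesssim r^{-1/2}(r')^{-3/2}$, and the
integral of this function over the region is at most $4$. The same applies with $r$ and $r'$
exchanged. With $\rho=\eps\vee\delta$, the rest of $[\delta^2,1]^2$ consists of the squares
$[\delta^2,\rho^2]^2$ and $[\rho^2,1]^2$. On these, the integral of $(\hat k_r,\hat k_{r'})$ is given by
\eqref{e:const}. Altogether,
\[
E_{\eps,\delta}=R_{a^\eps}(\delta,\rho)+M^\eps(D_\rho-D_\delta)(M^\eps)^\top
+\iint_{[\delta^2,1]^2}I_\eps(z;r,r')\,dr\,dr'\;.
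\]
Here $I_\eps$ does not depend on $\delta$, and it is dominated, uniformly in $z$, by a function whose
integral over $(0,1]^2$ is bounded uniformly in $\eps$. This proves (a) and (b). If $\eps\le\delta$, the
first two terms vanish and the two mixed regions are absent. Then \eqref{e:int} gives
$|E_{\eps,\delta}|\lesssim\int_{\delta^2}^\infty\omega(r)\,dr/r\lesssim(\eps/\delta)^{\eta/2}$, which
proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{The constants.} Set
\[
c_{\eps,\delta}=\av{a^\eps:E_{\eps,\delta}}\;,\qquad\bc_{\eps,\delta}=\av{E_{\eps,\delta}}\;,\qquad
\gamma_{\eps,\delta}=\av{f^\eps:(E_{\eps,\delta}-\bc_{\eps,\delta})}\;.
\]
By Proposition~\ref{p:cov}, these are bounded, converge as $\delta\to0$ for fixed $\eps>0$, and vanish
as $\eps\to0$ for fixed $\delta>0$. If $f$ is constant, then $\gamma_{\eps,\delta}=0$. The claims on
$\alpha$ and $\bar\alpha$ are immediate from their definitions.

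\emph{Continuity of the data.} Define $\bZ_{\eps,\delta}$ by \eqref{e:data}, using the counterterms
\eqref{e:counter} for $\eps>0$ and \eqref{e:counter0} for $\eps=0$. Since $m:Q(m)=2/\sqrt{\det m}$,
Proposition~\ref{p:cov} gives $\E\zeta_0^B=\bar B:D_\delta$ for $\eps=0$. For $\eps>0$ it gives, with
the indices $\eps,\delta$ omitted,
\begin{align*}
\E\zeta^f_0&=(M^\top fM)^\eps:D_\delta+\big[f^\eps:(E-\bc)-\gamma\big]\;,\\
\E\zeta^a_0&=(M^\top aM)^\eps:D_\delta+\big[a^\eps:E-c\big]
+\big[\bar\alpha\,\big((M^\top aM)^\eps-\bar a\big):Q(\bar a)\big]\;.
\end{align*}
For fixed $\eps$, these are continuous functions of $\delta\in[0,1]$ with values in $L^\infty$. Each
square bracket is $\eps$-periodic, has mean zero and is $O(1+|\log\eps|)$. So (H3) and \eqref{e:bar}
give
\[
\sup_\delta\|\E\zeta^B_0-\bar B:D_\delta\|_{-\kappa}\lesssim\eps^\kappa(1+|\log\eps|)\;.
\]
Hence $\E\zeta^B_0$ extends continuously to $\bsquare$. Together with Lemmas~\ref{l:stable}
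and~\ref{l:X}, Proposition~\ref{p:noise} and (H2), this shows that $\bZ_{\eps,\delta}$ almost surely
extends to a continuous map $\bsquare\to\mathcal Z$.

\emph{Continuity of the solutions.} As $\bsquare$ is compact,
$R=\lceil\sup_{\bsquare}\|\bZ_{\eps,\delta}\|\rceil+1$ is almost surely finite. Let $T=T_R$ be given by
Proposition~\ref{p:fp}. For $(\eps,\delta)\in\bsquare$, let $v_{\eps,\delta}$ be the first component of
$V_\eps(\bZ_{\eps,\delta})$, and set
\[
u_{\eps,\delta}=\Phi(X_{\eps,\delta},v_{\eps,\delta})\;.
\]
By Proposition~\ref{p:fp} and (H2), this defines a continuous map $\bsquare\to C^{2\kappa}(\Lambda_T)$.
By Lemma~\ref{l:equiv}, $u_{\eps,\delta}$ is the solution of \eqref{e:ren} whenever $\delta>0$,
including the case $\eps=0$. The extension is unique because $\square$ is dense in $\bsquare$. This
proves the main assertion and items 1 and~3.

\emph{Item 2.} Fix $\eps>0$ and set
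\[
\hat\alpha^a_\eps=\lim_{\delta\to0}(\beta^a_\delta-2\alpha_{\eps,\delta})\;,\qquad
\hat\alpha^f_\eps=\lim_{\delta\to0}(\beta^f_\delta-\alpha_{\eps,\delta})\;.
\]
With $C^a,C^f$ as in \eqref{e:finite}, the counterterms \eqref{e:singh} differ from \eqref{e:counter}
by functions that tend to $0$ uniformly as $\delta\to0$. The corresponding data therefore converge to
$\bZ_{\eps,0}$, and have norm at most $R$ for small $\delta$. By Lemma~\ref{l:equiv} and
Proposition~\ref{p:fp}, the corresponding solutions converge to $u_{\eps,0}$ on $\Lambda_T$.

\emph{General $\sigma$.} Let $n_0=\sup_\eps\|\uin_\eps\|_{L^\infty}$. Apply the above to a compactly
supported $C^4$ function that agrees with $\sigma$ on $[-n_0-2,n_0+2]$. All the solutions just
considered are bounded in $C^{2\kappa}(\Lambda_{T_R})$ by a constant $C'_R$. Restrict them to a time
$T\le T_R$ with $C'_RT^{2\kappa}\le1$. They then take values in $[-n_0-1,n_0+1]$, and so solve the
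equations with the original $\sigma$.
\end{proof}

\end{document}
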